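# Makanin–Razborov diagrams for relatively hyperbolic groups without JSJ decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groves constructed Makanin–Razborov diagrams over every torsion-free group that is hyperbolic relative to free abelian subgroups, and proved that these groups are equationally noetherian. We give a short proof of both results. It uses no JSJ decomposition, acylindrical accessibility or shortening quotients. They are replaced by a compactness argument and an elementary statement about a group acting on finitely many simplicial trees.

## 1 Introduction

Fix a torsion-free group $\Gamma$ that is hyperbolic relative to finitely many free abelian subgroups of finite rank. Solving a system of equations in $\Gamma$ amounts to describing $\mathrm{Hom}(G,\Gamma)$, where $G$ is the finitely generated group that the system presents. A Makanin–Razborov diagram gives such a description by means of a finite tree of quotients and free factors.

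Over free groups, these diagrams grew out of work of Makanin and Razborov and are due to Kharlampovich–Myasnikov [KM] and Sela [S1]. Sela [S2] treated torsion-free hyperbolic groups, Alibegović [Al] treated limit groups, and Groves [Gr] treated the groups considered here. Later, Weidmann–Reinfeldt [WR] allowed torsion in the hyperbolic case, and Groves–Hull [GH] proved that a relatively hyperbolic group is equationally noetherian whenever its parabolic subgroups are.

We reprove the main results of [Gr]. The first four are as follows.

**Theorem 5.2.** *Any system of equations over $\Gamma$ in finitely many variables has the same solutions as one of its finite subsystems.*

**Theorem 5.3.** *The $\Gamma$–limit groups are exactly the finitely generated fully residually $\Gamma$ groups.*

**Proposition 5.4.** *The $\Gamma$–limit groups fall into countably many isomorphism classes.*

**Theorem 5.5.** *There is no infinite sequence $L_1\to L_2\to\cdots$ of non-injective epimorphisms between $\Gamma$–limit groups.*

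The fifth concerns the equivalence relation on $\mathrm{Hom}(G,\Gamma)$ generated by conjugation, Dehn twists and bending (Definition 3.1).

**Theorem 1.1.** *A finitely generated, freely indecomposable group $G$ has finitely many proper quotients $\eta_i\colon G\to L_i$, all $\Gamma$–limit groups, such that every homomorphism $G\to\Gamma$ is equivalent either to an embedding or to a homomorphism that factors through some $\eta_i$. If $G$ is not cyclic, the embeddings can be taken from a finite list.*

Theorems 1.1 and 5.5 yield the diagrams (Theorem 6.1).

The difficulty is that a limit group $L$ need not be finitely presented. Maps to $\Gamma$ that approximate $L$ satisfy only some of its relations, and repeated shortening by automorphisms of $L$ may destroy the approximation. The proofs in [S2, Gr, WR, GH] control this with a JSJ decomposition of $L$, which displays all the relevant automorphisms at once. They approximate it by splittings of finitely presented groups, form shortening quotients, prove a chain condition for them, and then induct back up the chain.

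We use two observations instead. By compactness, the Dehn twists of finitely many splittings of $L$ suffice for all shortening (Lemma 4.1). These splittings may cross, but we never need to understand how. Cutting along them one after another shows that a map which is a conjugation on their common elliptic subgroups need satisfy only finitely many conditions to extend to $L$ (Proposition 4.4). The twists preserve the set of such maps, and a shortest one finishes the proof.

Section 4, and its use in Theorem 5.1, is the part that we believe to be new. The rest adapts known ideas.

- The limiting tree is due to Bestvina [Be] and Paulin [Pa], the shortening moves to Rips and Sela [RS], and bending to Alibegović [Al] and Groves [Gr].
- Separating bounded from unbounded sequences for an acylindrical action follows [GH].
- Diagonal arguments like Lemma 4.1 are used to prove finite generation of outer automorphism groups; see the introduction of [Fi].
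- The maximal counterexample in Theorem 5.1 is Cohen's device from commutative algebra. It plays the part of Sela's extremal descending chain.
- The deductions following Theorem 5.1 are standard [BMR, OH].

Besides Bass–Serre theory and Grushko's theorem, we quote the basic facts in Subsection 2.1, the structure theorem for actions on $\mathbb R$–trees (Theorem 2.3), and classical facts about surfaces. No result of [Gr] is used.

Section 2 sets up the limiting tree, and Section 3 proves the shortening theorem and treats the bounded case. Section 4 contains the two observations above. Section 5 applies them to limit groups, and Section 6 proves Theorem 1.1 and builds the diagrams.

## 2 Preliminaries

### 2.1 Relatively hyperbolic groups

Let $P_1,\dots,P_k$ be the given abelian subgroups, and call their conjugates *parabolic subgroups*. Let $X$ be the coned-off Cayley graph: take the Cayley graph for a finite generating set, and add a vertex for each coset $gP_i$, joined to the elements of that coset. The group $\Gamma$ acts freely on the edges of $X$ with finitely many orbits, and each vertex stabiliser is trivial or parabolic. We use three standard facts.

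1. The graph $X$ is $\delta$–hyperbolic for some $\delta\ge1$. It is also *fine*: each edge lies in only finitely many circuits of any given length [Bo, Hr].
2. The action is *acylindrical*: for every $D$ there are $R$ and $N$ such that, given two points at distance at least $R$, at most $N$ elements move both by at most $D$. This is [O3, Proposition 5.2], stated there for an equivariantly quasi-isometric graph.
3. Parabolic subgroups are malnormal, and $\Gamma$ is *CSA*: its maximal abelian subgroups are malnormal [O1, O2].

A CSA group is *commutative transitive*, meaning that centralisers of nontrivial elements are abelian. Its solvable subgroups are abelian, since by malnormality any subgroup with a nontrivial abelian normal subgroup is abelian.

### 2.2 Ultrapowers and limit groups

Fix a non-principal ultrafilter on $\mathbb N$, to which the words *almost all $n$* refer. We write ${}^*\Gamma$, ${}^*X$, ${}^*\mathbb R$ for ultrapowers and $[a_n]$ for the class of a sequence. We use Łoś's theorem without comment. In particular ${}^*\Gamma$ and its subgroups are torsion-free and CSA.

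**Definition 2.1.** A *$\Gamma$–limit group* is a finitely generated group that embeds in ${}^*\Gamma$. A homomorphism $\rho\colon G\to{}^*\Gamma$ *lifts* if $\rho=[h_n]$ for some homomorphisms $h_n\colon G\to\Gamma$.

This is the usual algebraic definition of limit groups. It describes the same class as the definition by $\mathbb R$–trees in [Gr]. If $G$ is finitely presented, every $\rho$ lifts.

Fix a finite generating set $S$ of $G$. The *length* of a map $f$ to $\Gamma$ whose domain contains $S$ is
$$|f|=\min_x\sum_{s\in S}d(x,f(s)x),$$
where $x$ ranges over the vertices of $X$. The same formula gives $|\rho|\in{}^*\mathbb N$ for $\rho\colon G\to{}^*\Gamma$. We call $\rho$ *bounded* if $|\rho|$ is finite. Length is invariant under conjugation.

### 2.3 The limiting $\mathbb R$–tree

Let $\rho\colon L\to{}^*\Gamma$ be an unbounded embedding of a finitely generated group, and identify $L$ with its image. Choose a vertex $o\in{}^*X$ realising $\lambda=|\rho|$. Divide the metric of ${}^*X$ by $\lambda$, keep the points at finite distance from $o$, and identify points at infinitesimal distance. The result is an $\mathbb R$–tree, with metric $d_T$, on which $L$ acts.

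The function $\sum_s d_T(x,sx)$ attains its minimum value $1$ at $o$. So $L$ fixes no point and has a minimal subtree $T$. Moreover $o\in T$, since otherwise moving $o$ slightly towards $T$ would decrease the sum.

Let $I\subset T$ be an arc, with pointwise stabiliser $C$. Let $\sigma$ be a geodesic of ${}^*X$ projecting onto $I$, parametrised by length, with $\sigma(0)$ over an interior point of $I$. An element $g\in C$ moves the ends of $\sigma$ by amounts infinitesimal compared with $\lambda$. By thinness of quadrilaterals, it therefore acts on the middle of $\sigma$ almost as a translation. Precisely, there are a constant $\kappa\ge2\delta$, depending only on $\delta$, and $t(g)\in{}^*\mathbb R$, with $t(g)/\lambda$ infinitesimal, such that
$$d\big(g\sigma(u),\sigma(u+t(g))\big)\le\kappa\quad\text{whenever $\sigma(u)$ lies over the interior of }I.\tag{1}$$
It follows that $|t(gh)-t(g)-t(h)|\le3\kappa$ and $|t(g)+t(g^{-1})|\le4\kappa$.

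**Lemma 2.2.**

1. *For each real $D$, only finitely many $g\in C$ satisfy $|t(g)|\le D$.*
2. *The group $C$ is abelian.*
3. *Only the identity fixes a tripod in $T$.*
4. *If $C\ne1$, every subarc of $I$ has stabiliser $C$.*

*Proof.* For the first part, such elements move two infinitely distant points of $\sigma$ by at most $D+\kappa$, and acylindricity applies.

Let $g,h\in C\setminus\{1\}$. Since $|t|$ is bounded on commutators, two of the elements $g^jhg^{-j}h^{-1}$ coincide. So $h$ commutes with a nontrivial power of $g$, and hence with $g$.

Suppose $g$ fixes a tripod, and take $I$ to be the union of two legs. Every power of $g$ moves a centre of the corresponding geodesic triangle in ${}^*X$ by an amount bounded in terms of $\delta$. So $|t(g^j)|$ is bounded by a real number, and $g=1$ by the first part.

Finally, let $1\neq g\in C$ and let $h$ fix a subarc of $I$. Then $h$ commutes with $g$, so it preserves $\mathrm{Fix}(g)$. This subtree contains no tripod, so it is an interval. As $h$ fixes an arc in it, $h$ fixes all of it. ∎

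The next result is due to Rips and Sela. We state a special case of the Main Theorem of [Gu], in the language of transverse coverings [Gu, §§1.3, 1.5], with the simplicial vertex trees cut into edges.

**Theorem 2.3.** *Let a finitely generated, noncyclic, freely indecomposable group $L$ act minimally and without a fixed point on an $\mathbb R$–tree $T$. Suppose that tripod stabilisers are trivial, and that each arc with nontrivial stabiliser has the same stabiliser as all its subarcs.*

*Then $T$ is covered by an invariant family of nondegenerate closed subtrees, called pieces. Two pieces share at most one point, and each arc is covered by finitely many pieces. Each piece $Y$, with setwise stabiliser $Q$, has one of three types.*

- *Discrete: $Y$ is an arc with no branch point of $T$ in its interior.*
- *Axial: $Y$ is a line, and the image of $Q$ in $\mathrm{Isom}(Y)$ is finitely generated with dense orbits.*
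- *Surface: $Y$ is not a line, and the action of $Q$ on $Y$, modulo its kernel, is dual to an arational measured foliation on a compact $2$–orbifold.*

*The pieces and the points lying in more than one piece are the vertices of a minimal bipartite $L$–tree, the skeleton, whose edges record incidence.*

By minimality the skeleton has finitely many orbits of edges. Its edge stabilisers are nontrivial, because $L$ does not split over the trivial group.

## 3 The shortening argument

Given a splitting $G=A*_CB$ or $G=A*_C$ with $C$ abelian, the *Dehn twist* by $c\in C$ fixes $A$ and either conjugates $B$ by $c$ or multiplies the stable letter by $c$. Let $\mathrm{Tw}(G)$ be the group generated by Dehn twists and inner automorphisms.

If $G$ is the fundamental group of a graph of groups, we write its elements as words in the vertex groups and edges. For an edge $e$ from $v$ to $w$ there is a relation $e^{-1}ce=c$, which identifies the two copies of $c\in G_e$. When $G_e$ is abelian, the substitution $e\mapsto ce$ defines an element of $\mathrm{Tw}(G)$.

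Up to conjugacy, a homomorphism $h\colon G\to\Gamma$ is given by homomorphisms $h_v\colon G_v\to\Gamma$ and elements $h_e\in\Gamma$ with $h_e^{-1}h_v(c)h_e=h_w(c)$. We may conjugate any $h_v$, provided we adjust the $h_e$ to match. The *bending moves* of [Gr] are the following, where $P$ is a parabolic subgroup.

- **(B1)** If $G_w$ is abelian and $h_w(G_w)\le P$, replace $h_w$ by a homomorphism $G_w\to P$ with isomorphic image and the same values on the incident edge groups.
- **(B2)** If $G_e$ is abelian and $h_w(G_e)\le P$, replace $h_e$ by $h_ez$ with $z\in P$.

**Definition 3.1.** *Equivalence* on $\mathrm{Hom}(G,\Gamma)$ is the relation generated by conjugation in $\Gamma$, precomposition with $\mathrm{Tw}(G)$, and bending moves.

The group $\mathrm{Tw}(G)$ is contained in the modular group of [Gr]. So Theorem 1.1 for our relation implies it for the relation used there.

**Theorem 3.2.** *Let $L$ be finitely generated, noncyclic and freely indecomposable. For each unbounded embedding $\rho\colon L\to{}^*\Gamma$ there is $\alpha\in\mathrm{Tw}(L)$ with $|\rho\alpha|<|\rho|$.*

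*Proof.* By Lemma 2.2, Theorem 2.3 applies to the limiting tree $T$. Choose a piece $Y$ that meets $[o,s_0o]$ in an arc for some $s_0\in S$, and let $Q$ be its stabiliser.

**Case 1: $Y$ is discrete.** Choose a small oriented arc $I$ in the interior of $Y\cap[o,s_0o]$, avoiding the orbit of $o$ and the midpoint of $Y$. Its translates are equal or disjoint, and any element preserving it fixes it pointwise. Collapsing everything outside these translates gives a nontrivial splitting of $L$ over the abelian stabiliser $C$ of $I$. In particular $C$ is nontrivial, hence infinite.

Take $\sigma$ and $t$ as in (1), with $\sigma$ oriented like $I$. By the first part of Lemma 2.2 there is $c\in C$ with $t(c)<-100\kappa$. Put $p=\sigma(t(c))$ and $p'=\sigma(0)$. Then
$$d(p,cp')\le\kappa,\qquad d(p,p')>100\kappa .$$

Let $s\in S$, and suppose that $[o,so]$ crosses $g_1I,\dots,g_rI$ in this order, with signs $\epsilon_1,\dots,\epsilon_r$. The Dehn twist $\alpha$ by $c$, based at the vertex containing $o$, is given by
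$$\alpha(s)=c_1\cdots c_r\,s,\qquad c_i=g_ic^{\epsilon_i}g_i^{-1}.$$
Let $(x_i,y_i)$ be $(g_ip,g_ip')$ if $\epsilon_i=1$ and $(g_ip',g_ip)$ otherwise. In both cases $d(x_i,c_iy_i)\le\kappa$. Put $y_0=o$, $x_{r+1}=so$ and $\ell=\sum_{i=0}^r d(y_i,x_{i+1})$. The triangle inequality gives
$$d(o,\alpha(s)o)\le\ell+r\kappa .$$
A geodesic from $o$ to $so$ passes within $\kappa$ of $x_1,y_1,\dots,x_r,y_r$ in this order, so
$$d(o,so)\ge\ell+96r\kappa .$$
Thus no generator is lengthened, and $s_0$ is strictly shortened.

**Preparation for the other cases.** Add the points of the orbit of $o$ to the skeleton as vertices, joining each to the pieces that contain it. Take the quotient graph of groups, based at $o$. The edges $e_1,\dots,e_r$ leaving the vertex $Y$ correspond to points $p_1,\dots,p_r\in Y$ in distinct $Q$–orbits, and their groups are the stabilisers $Q_{p_j}$.

A word for an element $g\in L$ describes a path in $T$ from $o$ to $go$, which is the geodesic if the word is reduced. Each *passage* of the path through a translate of $Y$ is a subword $e_i^{-1}qe_j$ with $q\in Q$, and has length $d_T(p_i,qp_j)$.

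The reduced words for the elements of $S$ contain finitely many passages, of positive total length. We shall find $\alpha\in\mathrm{Tw}(L)$ that makes all of them arbitrarily short and leaves the rest of each word unchanged. Then $\sum_s d_T(o,\alpha(s)o)<1$, and so $|\rho\alpha|<\lambda$.

**Case 2: $Y$ is axial.** The kernel $Q_0$ of the action on $Y$ is abelian. So $Q$ is solvable, hence abelian. As its orbits are dense, it acts by translations, and $Q=Q_0\times\mathbb Z^n$ with $n\ge2$. Every $Q_{p_j}$ equals $Q_0$.

Let $a_1,\dots,a_n$ be a basis of $\mathbb Z^n$. A transvection $a_i\mapsto a_ia_j^{\pm1}$ extends to a Dehn twist of $L$, because $Q$ is an HNN extension, with stable letter $a_i$, over the subgroup generated by $Q_0$ and the other basis elements. The translation lengths of the $a_i$ are rationally independent. By the Euclidean algorithm, some product $\beta$ of transvections makes them all as small as we wish.

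For $q_j\in Q$, the substitution $e_j\mapsto q_je_j$ also lies in $\mathrm{Tw}(L)$. To see this, enlarge the group of $e_j$ from $Q_0$ to $Q$, amalgamating the group at its far end with $Q$ over $Q_0$. By density we can choose the $q_j$ so that the points $q_jp_j$ are as close together as we wish.

Together these moves turn $e_i^{-1}qe_j$ into a passage of length $d_T(q_ip_i,\beta(q)q_jp_j)$, which is as small as required.

**Case 3: $Y$ is of surface type.** Since $Y$ contains a tripod and $L$ is torsion-free, $Q$ is the fundamental group of a compact surface $\Sigma$ carrying the foliation. By arationality, the nontrivial point stabilisers of $Q$ in $Y$ are the boundary subgroups, and each half-leaf is dense or ends at a singularity.

Represent each $p_j$ by a marked point of $\Sigma$, lying on the corresponding boundary component if $Q_{p_j}\ne1$. A passage is then a homotopy class of paths between marked points. Its length is at most the transverse measure of any path in the class. A Dehn twist of $\Sigma$ about a two-sided curve avoiding the marked points extends to an element of $\mathrm{Tw}(L)$, which acts on passages by applying the homeomorphism.

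Let $J$ be a short transverse arc. From each singularity, marked point and endpoint of $J$, follow every half-leaf until it first meets $J$ or a singularity. These segments, together with $J$ and $\partial\Sigma$, form a graph $\mathcal G_J$ that cuts $\Sigma$ into rectangles. Its total transverse measure is that of $J$, and its number of edges is bounded independently of $J$.

Hence there are only finitely many graphs $\mathcal G_J$ up to homeomorphisms of the marked surface. Dehn twists generate a finite-index subgroup of the mapping class group of the marked surface (see [FM], and [Li, St] for the nonorientable case). So there are a fixed graph $\mathcal G$, arcs $J_n$ whose measures tend to $0$, and products of twists $\phi_n$, such that $\phi_n(\mathcal G)$ is isotopic to $\mathcal G_{J_n}$ relative to the marked points.

Represent our passages by edge paths in $\mathcal G$, each with at most $N$ edges. Their images under $\phi_n$ have length at most $N$ times the measure of $J_n$, which tends to $0$. ∎

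Bending is needed only for bounded embeddings.

**Proposition 3.3.** *Let $L$ be finitely generated, noncyclic and freely indecomposable, and let $\rho\colon L\to{}^*\Gamma$ be a bounded embedding. Then $\rho$ lifts. If $\rho=[h_n]$ is any lift, one equivalence class contains $h_n$ for almost all $n$.*

*Proof.* Call the subgraphs $gX\subset{}^*X$, for $g\in{}^*\Gamma$, *sheets*. Since $\Gamma$ acts freely on the edges of $X$ with finitely many orbits, each edge of ${}^*X$ lies in exactly one sheet, and the stabiliser of the sheet $X$ is $\Gamma$. By fineness, a finite circuit of ${}^*X$ that contains an edge of $X$ lies in $X$. So every circuit lies in a single sheet.

The incidence graph between sheets and vertices of ${}^*X$ is therefore a forest. Indeed, from a circuit in it we could form a closed path in ${}^*X$ by concatenating embedded paths in two or more distinct sheets. This path repeats no edge, so its first edge lies in a circuit made of its edges. That circuit lies in one sheet, hence in one of the embedded paths, which is absurd.

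As $\rho$ is bounded, $L$ preserves a component of this forest. A minimal invariant subtree expresses $L$ as the fundamental group of a finite bipartite graph of groups, with the following properties.

- At a sheet vertex $v$, the restriction $\rho|_{L_v}$ is conjugate to an embedding $j_v\colon L_v\to\Gamma$.
- At any other vertex $w$, the group $\rho(L_w)$ is conjugate into some ${}^*P_{i(w)}$.
- Each edge group is nontrivial, and its image is conjugate into some $P_i$.

The edge groups are thus finitely generated, and hence so are the vertex groups. The restriction of $\rho$ to $L_v$ lifts to a sequence of conjugates of $j_v$. Its restriction to $L_w$ lifts because $L_w$ is finitely presented. Only finitely many more generators and relations are needed to present $L$, so $\rho$ lifts.

Now let $\rho=[h_n]$. For almost all $n$, each $h_n|_{L_v}$ is conjugate to $j_v$, and each $h_n(L_w)$ is conjugate into $P_{i(w)}$ and has a rank that does not depend on $n$. Let $h$ and $h'$ be two of these homomorphisms. Normalise their data so that $h_v=h'_v=j_v$ and both $h_w$ and $h'_w$ take values in $P_{i(w)}$.

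For an edge $e$ from $v$ to $w$, put $z=h_e^{-1}h'_e$. Then $h'_w(c)=z^{-1}h_w(c)z$ for all $c\in L_e$, and $h_w(L_e)\neq1$. Malnormality gives $z\in P_{i(w)}$, so $h_w$ and $h'_w$ agree on $L_e$. Moves (B2) now change each $h_e$ to $h'_e$, and moves (B1) change each $h_w$ to $h'_w$. ∎

## 4 Locally conjugate maps

**Lemma 4.1.** *Let $L$ be finitely generated, noncyclic and freely indecomposable. There is a subgroup $M\le\mathrm{Tw}(L)$, generated by the inner automorphisms and finitely many Dehn twists, such that every unbounded embedding $\rho\colon L\to{}^*\Gamma$ satisfies $|\rho\alpha|<|\rho|$ for some $\alpha\in M$.*

*Proof.* List the countable group $\mathrm{Tw}(L)$ as $\alpha_1,\alpha_2,\dots$. Let $F$ be the free group on $S$, and choose endomorphisms $\tilde\alpha_i$ of $F$ inducing the $\alpha_i$.

If the lemma fails, then for each $n$ some unbounded embedding is shortened by none of $\alpha_1,\dots,\alpha_n$. Represent its values on $S$ by sequences. A suitable term gives a homomorphism $f_n\colon F\to\Gamma$ such that:

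- a word of length at most $n$ is killed by $f_n$ exactly when it is trivial in $L$;
- $|f_n|\ge n$;
- $|f_n\tilde\alpha_i|\ge|f_n|$ for all $i\le n$.

Then $[f_n]$ induces an unbounded embedding of $L$ that no $\alpha_i$ shortens. This contradicts Theorem 3.2. ∎

For the rest of this section, $L$ is a CSA group acting without inversions on simplicial trees $T_1,\dots,T_m$, each with one orbit of edges and abelian edge stabilisers. We call a subgroup or element of $L$ *elliptic* if it fixes a vertex in every $T_i$. Edge stabilisers are not assumed to be finitely generated, so we need the following lemma.

**Lemma 4.2.** *Each abelian subgroup $A\le L$ has an elliptic subgroup $E$ such that $A/E$ is finitely generated.*

*Proof.* We may assume that $A$ is maximal abelian and nontrivial. By taking intersections, it suffices to treat a single tree. If $A$ contains a hyperbolic element, it translates the axis of that element, and we take $E$ to be the kernel of this action.

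Otherwise choose $1\ne a\in A$. The subtree $\mathrm{Fix}(a)$ is $A$–invariant, and we are done if it is a point. If not, the stabilisers of its edges are abelian and contain $a$, so they lie in $A$. If $e$ and $ge$ are two of its edges, then $g^{-1}ag$ fixes $e$ and so lies in $A$. Hence $g\in A$ by malnormality. Thus $A$ acts on $\mathrm{Fix}(a)$ with one orbit of edges and no hyperbolic element, and so it fixes a vertex. ∎

**Definition 4.3.** Let $\theta\colon L\to\Delta$ be a homomorphism and let $W\subset L$. A map $f\colon W\to\Delta$ is *locally conjugate to $\theta$* if

1. $f(xy)=f(x)f(y)$ whenever $x,y,xy\in W$, and
2. for every elliptic subgroup $V$ there is $d\in\Delta$ such that $f(x)=d\,\theta(x)\,d^{-1}$ for all $x\in W\cap V$.

For finite $W$ these are finitely many conditions, since only finitely many sets $W\cap V$ occur.

**Proposition 4.4.** *Let $H\le L$ be generated by finitely many abelian subgroups, and let $Z\subset H$ be finite. There is a finite set $W$, with $Z\subset W\subset H$, that has the following property.*

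*Let $\Delta$ be any commutative transitive group, and let $\theta\colon L\to\Delta$ be any homomorphism that kills no nontrivial elliptic element of $W$. Then every map $f\colon W\to\Delta$ locally conjugate to $\theta$ agrees on $Z$ with a homomorphism $H\to\Delta$ locally conjugate to $\theta$.*

*Proof.* We induct on $m$. If $m=0$, then $H$ is elliptic. Take $W=Z$, and extend $f$ by the appropriate conjugate of $\theta$.

Suppose $m>0$. By Lemma 4.2, $H$ is generated by a finite set and finitely many elliptic abelian subgroups. It therefore acts cocompactly on a subtree of $T_m$, and is the fundamental group of a finite graph of groups. Each vertex group $H_v$ is generated by a finite set, the incident edge groups, and finitely many conjugates of those abelian subgroups [Gu, §1.4]. So $H_v$ is again generated by finitely many abelian subgroups.

Choose a maximal subtree of the graph. Then $H$ is presented by the groups $H_v$ and elements $t_e$, with $t_e=1$ for edges in the subtree, subject to relations
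$$t_ect_e^{-1}=\bar c\qquad(c\in H_e\le H_v,\ \ \bar c\in H_w)$$
for each edge $e$ from $v$ to $w$. By Lemma 4.2, $H_e$ is generated by a finite set $B_e$ and an elliptic subgroup $E_e$. If $E_e\ne1$, include a nontrivial element $b_e\in E_e$ in $B_e$.

Write each element of $Z$ as a word in the $t_e^{\pm1}$ and elements of the vertex groups. Let $Z_v\subset H_v$ consist of the letters from $H_v$ in these words, together with the elements $b$ and $\bar b$, for $b\in B_e$, that lie in $H_v$. Induction, applied to $H_v$, $Z_v$ and $T_1,\dots,T_{m-1}$, gives a finite set $W_v$. Let $W$ consist of $1$, the sets $W_v$, the elements $t_e^{\pm1}$, the products $t_eb$ for $b\in B_e$, and all initial segments of the chosen words.

Let $\theta$ and $f$ be as in the statement. A subgroup of $H_v$ that fixes a vertex in each of $T_1,\dots,T_{m-1}$ is elliptic. So the inductive hypothesis applies to $f|_{W_v}$. It gives a homomorphism $f_v\colon H_v\to\Delta$ that agrees with $f$ on $Z_v$ and is conjugate to $\theta$ on each elliptic subgroup of $H_v$.

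We claim that the two homomorphisms
$$c\mapsto f(t_e)f_v(c)f(t_e)^{-1}\qquad\text{and}\qquad c\mapsto f_w(\bar c)$$
agree on $H_e$. They agree on $B_e$ by the choice of $W$. Suppose $E_e\ne1$. On $E_e$ both are conjugate to $\theta$, so they differ there by conjugation by some $d\in\Delta$. This $d$ commutes with their common value at $b_e$, which is nontrivial because $\theta(b_e)\ne1$. By commutative transitivity, $d$ commutes with the whole abelian image of $E_e$. This proves the claim.

The $f_v$ and the $f(t_e)$ therefore define a homomorphism $H\to\Delta$, which agrees with $f$ on $Z$ by the choice of $W$. Each elliptic subgroup of $H$ is conjugate in $H$ into some $H_v$, so this homomorphism is locally conjugate to $\theta$. ∎

## 5 $\Gamma$–limit groups

Let $F$ be a free group of finite rank. Call a normal subgroup $K\le F$ *finitely determined* if it has a finite subset $R$ such that every homomorphism $F\to\Gamma$ killing $R$ kills $K$.

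This holds if and only if every homomorphism $F/K\to{}^*\Gamma$ lifts (compare [GH, §3]). Indeed, given $R$, any sequence of homomorphisms $F\to\Gamma$ representing such a map kills $R$, and so $K$, for almost all $n$. If there is no such $R$, choose $f_n\colon F\to\Gamma$ killing the first $n$ elements of $K$ but not all of $K$. Then $[f_n]$ induces a homomorphism on $F/K$ that does not lift.

**Theorem 5.1.** *Every homomorphism from a finitely generated group to ${}^*\Gamma$ lifts. Equivalently, every normal subgroup of a free group of finite rank is finitely determined.*

*Proof.* Suppose not, and take $F$ of least rank with a normal subgroup that is not finitely determined. The union of a chain of such subgroups is another one, since a finite set determining the union would lie in a member of the chain and determine it. By Zorn's lemma there is a maximal such subgroup $K$.

Put $L=F/K$, with finite generating set $S$, and choose $\iota\colon L\to{}^*\Gamma$ that does not lift. By maximality of $K$, every non-injective homomorphism $L\to{}^*\Gamma$ lifts. So $\iota$ is injective and $L$ is CSA. The group $L$ is not cyclic, since it is not finitely presented. It is freely indecomposable, since by Grushko's theorem proper free factors would have smaller rank, and $\iota$ would lift on each of them. With Proposition 3.3, this shows:

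$(*)$ *Every homomorphism $L\to{}^*\Gamma$ that is non-injective or bounded lifts.*

Take $M$ from Lemma 4.1, and let $T_1,\dots,T_m$ be the Bass–Serre trees of the splittings that define its generating twists. A Dehn twist acts on each vertex stabiliser of its tree as a conjugation. Hence every element of $M$ acts on each elliptic subgroup as a conjugation. Let $W$ be given by Proposition 4.4 for $H=L$ and $Z=S$.

*Choosing a shortest map.* Write $\iota|_W=[f_n]$ with $f_n\colon W\to\Gamma$. Let $\mathcal X_n$ be the set of maps $W\to\Gamma$ that satisfy condition 1 of Definition 4.3 and are conjugate to $f_n$ on $W\cap V$ for every elliptic $V$. These are finitely many conditions. So a map $[g_n]\colon W\to{}^*\Gamma$ is locally conjugate to $\iota$ exactly when $g_n\in\mathcal X_n$ for almost all $n$. In particular almost all $\mathcal X_n$ are nonempty.

Choose $g_n\in\mathcal X_n$ of least length. By Proposition 4.4 with $\Delta={}^*\Gamma$ and $\theta=\iota$, the map $[g_n]$ agrees on $S$ with a homomorphism $\rho\colon L\to{}^*\Gamma$ locally conjugate to $\iota$.

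For $\alpha\in M$, the homomorphism $\rho\alpha$ is also locally conjugate to $\iota$. Its restriction to $W$ is therefore represented by members of the sets $\mathcal X_n$, and so $|\rho\alpha|\ge|\rho|$. By Lemma 4.1, $\rho$ is not an unbounded embedding. By $(*)$, we have $\rho=[h_n]$ for some homomorphisms $h_n\colon L\to\Gamma$.

*Returning to $\iota$.* The homomorphisms $\iota$ and $\rho$ are conjugate on each elliptic subgroup, and $\iota$ is injective. So for almost all $n$, the homomorphism $h_n$ kills no nontrivial elliptic element of $W$, and $f_n$ is locally conjugate to $h_n$. Apply Proposition 4.4 again, now with $\Delta=\Gamma$ and $\theta=h_n$. It shows that $f_n|_S$ extends to a homomorphism $L\to\Gamma$. Thus $\iota$ lifts, a contradiction. ∎

**Theorem 5.2.** *Any system of equations over $\Gamma$ in finitely many variables has the same solutions as one of its finite subsystems.*

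*Proof.* Coefficients can be treated as additional variables, since $\Gamma$ is finitely generated. The normal closure of the system is determined by a finite set $R$, and $R$ lies in the normal closure of finitely many of the equations. ∎

Recall that $G$ is *residually $\Gamma$* if each nontrivial element survives under some homomorphism to $\Gamma$. It is *fully residually $\Gamma$* if each finite set of nontrivial elements survives under a single homomorphism.

**Theorem 5.3.** *The $\Gamma$–limit groups are exactly the finitely generated fully residually $\Gamma$ groups.*

*Proof.* An embedding in ${}^*\Gamma$ lifts, and almost every term of the lift is nontrivial on a given finite set of nontrivial elements. Conversely, if $h_n$ kills none of the first $n$ nontrivial elements of $G$, then $[h_n]$ is an embedding. ∎

**Proposition 5.4.** *The $\Gamma$–limit groups fall into countably many isomorphism classes.*

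*Proof.* If $F/K$ is residually $\Gamma$ and $K$ is determined by $R$, then $K$ is the intersection of the kernels of the homomorphisms $F\to\Gamma$ that kill $R$. There are countably many finite sets $R$. ∎

**Theorem 5.5.** *There is no infinite sequence $L_1\to L_2\to\cdots$ of non-injective epimorphisms between $\Gamma$–limit groups, or more generally between finitely generated residually $\Gamma$ groups.*

*Proof.* Write $L_i=F/K_i$ with $K_1<K_2<\cdots$. The union $K$ is determined by a finite set, which lies in some $K_i$. Every homomorphism $L_i\to\Gamma$ then kills $K/K_i$, so $K_i=K$. ∎

**Proposition 5.6.** *A finitely generated group $G$ has finitely many $\Gamma$–limit quotients such that every homomorphism $G\to\Gamma$ factors through one of them.*

*Proof.* Replace $G$ by its largest residually $\Gamma$ quotient. If this is fully residually $\Gamma$, we are done. If not, there are nontrivial elements $g_1,\dots,g_r$ such that every homomorphism to $\Gamma$ kills one of them. Repeat the argument with each $G/\langle\!\langle g_i\rangle\!\rangle$. The process stops by Theorem 5.5 and König's lemma. ∎

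## 6 Makanin–Razborov diagrams

*Proof of Theorem 1.1.* If $G$ is cyclic, every homomorphism to $\Gamma$ is injective or trivial, and the theorem is clear. Otherwise list the nontrivial elements of $G$ as $g_1,g_2,\dots$. Call an equivalence class *$n$–faithful* if none of its members kills any of $g_1,\dots,g_n$.

Suppose that for every $n$ there are infinitely many $n$–faithful classes. Choose one for each $n$, all distinct, and let $h_n$ be a member of least length in the $n$th class. Then $\rho=[h_n]$ is an embedding, and $|\rho\alpha|\ge|\rho|$ for all $\alpha\in\mathrm{Tw}(G)$. By Theorem 3.2, $\rho$ is bounded. By Proposition 3.3, infinitely many of the $h_n$ are equivalent, a contradiction.

So for some $n$ there are only finitely many $n$–faithful classes. After increasing $n$, each class that is still $n$–faithful consists of embeddings. Every other class has a member that factors through one of the proper quotients $G/\langle\!\langle g_i\rangle\!\rangle$ with $i\le n$. Applying Proposition 5.6 to these groups gives the $L_i$. ∎

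**Theorem 6.1.** *For each finitely generated group $G$ there is a finite rooted tree, with root labelled by $G$ and all other vertices labelled by $\Gamma$–limit groups, in which every vertex is of one of the following kinds. Here $H$ denotes its label.*

1. *$H$ is free of rank $r\ge0$. The vertex is a leaf, and $\mathrm{Hom}(H,\Gamma)=\Gamma^r$.*
2. *$H=G$ is not a $\Gamma$–limit group. The children are proper quotients of $H$, and every homomorphism $H\to\Gamma$ factors through one of them.*
3. *$H$ is freely decomposable. The children are the factors $H_1,\dots,H_p,F$ of a Grushko decomposition, and $\mathrm{Hom}(H,\Gamma)$ is the product of the corresponding sets for the children.*
4. *$H$ is noncyclic and freely indecomposable. The children are proper quotients of $H$. Every homomorphism $H\to\Gamma$ is equivalent to one of finitely many embeddings, or to a homomorphism that factors through a child.*

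*Proof.* Build the tree from the root, using the first rule that applies at each vertex. Proposition 5.6 supplies the children in the second case, and Theorem 1.1 supplies them in the fourth. In the third case the children are $\Gamma$–limit groups because they are finitely generated subgroups of one.

Each vertex has finitely many children. Each child is a proper quotient of its parent, by a retraction in the third case. By Theorem 5.5 there is no infinite branch, so the tree is finite by König's lemma. ∎

This tree is a Makanin–Razborov diagram for $G$. Reading it from the leaves to the root produces every homomorphism $G\to\Gamma$. One starts with arbitrary maps on the free groups and with the listed embeddings, and then combines maps on free factors, composes with quotient maps, and applies conjugations, twists and bending moves.

## References

[Al] E. Alibegović, *Makanin–Razborov diagrams for limit groups*, Geom. Topol. 11 (2007), 643–666.

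[BMR] G. Baumslag, A. Myasnikov, V. Remeslennikov, *Algebraic geometry over groups I*, J. Algebra 219 (1999), 16–79.

[Be] M. Bestvina, *Degenerations of the hyperbolic space*, Duke Math. J. 56 (1988), 143–161.

[Bo] B. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012), 1250016.

[FM] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.

[Fi] E. Fioravanti, *Generators for automorphisms of special groups*, arXiv:2601.22789.

[Gr] D. Groves, *Limit groups for relatively hyperbolic groups, II: Makanin–Razborov diagrams*, Geom. Topol. 9 (2005), 2319–2358.

[GH] D. Groves, M. Hull, *Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families*, Trans. Amer. Math. Soc. 372 (2019), 7141–7190.

[Gu] V. Guirardel, *Actions of finitely generated groups on $\mathbb R$–trees*, Ann. Inst. Fourier 58 (2008), 159–211.

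[Hr] G. C. Hruska, *Relative hyperbolicity and relative quasiconvexity for countable groups*, Algebr. Geom. Topol. 10 (2010), 1807–1856.

[KM] O. Kharlampovich, A. Myasnikov, *Irreducible affine varieties over a free group I, II*, J. Algebra 200 (1998), 472–516, 517–570.

[Li] W. B. R. Lickorish, *On the homeomorphisms of a non-orientable surface*, Proc. Cambridge Philos. Soc. 61 (1965), 61–64.

[O1] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006), no. 843.

[O2] D. Osin, *Elementary subgroups of relatively hyperbolic groups and bounded generation*, Internat. J. Algebra Comput. 16 (2006), 99–118.

[O3] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016), 851–888.

[OH] A. Ould Houcine, *Limit groups of equationally Noetherian groups*, in Geometric group theory, Birkhäuser, 2007, 103–119.

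[Pa] F. Paulin, *Outer automorphisms of hyperbolic groups and small actions on $\mathbb R$–trees*, in Arboreal group theory, Springer, 1991, 331–343.

[RS] E. Rips, Z. Sela, *Structure and rigidity in hyperbolic groups I*, Geom. Funct. Anal. 4 (1994), 337–371.

[S1] Z. Sela, *Diophantine geometry over groups I: Makanin–Razborov diagrams*, Publ. Math. IHÉS 93 (2001), 31–105.

[S2] Z. Sela, *Diophantine geometry over groups VII: The elementary theory of a hyperbolic group*, Proc. London Math. Soc. 99 (2009), 217–273.

[St] M. Stukow, *The twist subgroup of the mapping class group of a nonorientable surface*, Osaka J. Math. 46 (2009), 717–738.

[WR] R. Weidmann, C. Reinfeldt, *Makanin–Razborov diagrams for hyperbolic groups*, Ann. Math. Blaise Pascal 26 (2019), 119–208.
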